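\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\gdim}{\mathrm{G}\text{-}\mathrm{dim}}
\newcommand{\cidim}{\mathrm{CI}\text{-}\mathrm{dim}}
\newcommand{\pcidim}{\mathrm{CI}_*\text{-}\mathrm{dim}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Stability of complete intersection dimensions]{An elementary proof of stability for complete intersection dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
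\keywords{CI-dimension, lower complete intersection dimension, complex, Eisenbud operator}
\subjclass[2020]{13C40, 13D05, 13D09}

\begin{abstract}
We give a short proof of Sather-Wagstaff's formulas for the complete
intersection dimension of $X\lotimes_R P$ and $\rhom_R(P,X)$, where $P$ has
finite projective dimension over a local ring $R$. It uses one
$2\times 2$ matrix, long exact sequences, and the K\"unneth formula over a
field. We also treat lower complete intersection dimension, and we correct
the statements for rings that are not local.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Over a local ring, projective dimension is additive on derived tensor
products, as one sees by tensoring two minimal free resolutions. It is
natural to ask the same of its refinements, among them the complete
intersection dimension of Avramov, Gasharov, and Peeva~\cite{agp} and the
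lower complete intersection dimension of Gerko~\cite{gerko}.
Sather-Wagstaff~\cite{sw} extended both to complexes and proved the following
stability theorem~\cite[(3.11)]{sw}: if $X$ and $P$ are homologically finite
complexes over a local ring $R$ and $\pd_R(P)$ is finite, then
\begin{align*}
\cidim_R(X\lotimes_R P)&=\cidim_R(X)+\cidim_R(P),\\
\cidim_R(\rhom_R(P,X))&=\cidim_R(X)-\inf(P).
\end{align*}
The aim of this paper is to prove this theorem by elementary means.

The difficult point is that finiteness passes from $X\lotimes_R P$ to $X$.
The proof in~\cite{sw} takes this from a formula of Iyengar and
Sather-Wagstaff~\cite{isw} for projective dimension over a local
homomorphism, and it takes the numerical values from Yassemi's work on
G-dimension~\cite{yassemi}. The stability results of~\cite{isw} rest on
Iversen's amplitude inequality~\cite{iversen}, as extended to unbounded
complexes by Foxby and Iyengar~\cite{fi}. The same tool underlies the recent
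treatment of G-dimension by Christensen and Soto Levins~\cite[(2.3)]{csl}.
Only the qualitative part of the inequality is really needed, and two lighter
routes to it are known: the theory of depth for unbounded
complexes~\cite{fi}, and the thick subcategory theorem of Hopkins and
Neeman~\cite{hopkins,neeman}, as applied by Dwyer, Greenlees, and
Iyengar~\cite{dgi}.

Our proof needs none of these results, and it mentions neither depth nor
G-dimension. The definition of CI-dimension involves only those surjections
$Q\to R'$ whose kernel is generated by a regular sequence, and we take
advantage of this. If $P\otimes_R R'$ lifted to $Q$, the K\"unneth formula
would finish the proof. Dey, Ferraro, and Gheibi argue in this way for a
Koszul complex in the proof of~\cite[(5.1)]{dfg}. In general there is no
lifting. However, modulo a single regular element, an extension of any finite
free complex by its own suspension does lift. This is enough for an
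induction on the codimension, which gives finiteness and the numerical values
together.

The lifted complex is not new. It is built from Eisenbud's
operator~\cite{eisenbud}, and it is the codimension one case of constructions
of Eisenbud, Peeva, and Schreyer~\cite[Section 7]{eps} and of Bergh,
Jorgensen, and Moore~\cite{bjm}. A related idea, that of building
$R'\lotimes_Q R'$ from $R'$, is used in~\cite{dgi} to study virtual
smallness. What we add is the induction in Proposition~\ref{prop:pd}.

Section~\ref{sec:back} fixes notation, and Section~\ref{sec:cidim} contains
the whole proof of the stability theorem. In Section~\ref{sec:pcidim}, which
is independent of Section~\ref{sec:cidim}, we prove the companion
result~\cite[(5.16)]{sw} for lower complete intersection dimension. Both
theorems are stated in~\cite{sw} without the word ``local'', although their
proofs begin by passing to that case. Section~\ref{sec:global} shows that
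they are false as stated and gives the formulas that hold over every ring.

\section{Background} \label{sec:back}

We collect here the few facts about complexes that are needed;
see~\cite[Section 2]{dgi} for resolutions and derived functors.

\textbf{Every ring in this paper is commutative and Noetherian.}

\begin{para} \label{para:filter}
Complexes are indexed homologically, and $\Sigma$ denotes suspension. We write
$\sup(X)$ and $\inf(X)$ for the supremum and infimum of
$\{i\mid\HH_i(X)\neq0\}$. A complex $X$ is \emph{homologically finite} if
$\bigoplus_i\HH_i(X)$ is finitely generated. As in~\cite{sw}, the hypothesis
``$\pd_R(P)$ is finite'' means that $\pd_R(P)$ is an integer, so it includes
$\HH(P)\neq0$. Free resolutions are bounded below, and we set
$(-)^*=\Hom_R(-,R)$.

A \emph{finite free complex} is a bounded complex $F$ of free modules of
finite rank. Its hard truncations $F_{\leq i}$ give a finite filtration of
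$X\otimes_R F$ whose $i$th quotient is a direct sum of $\rank(F_i)$ copies of
$\Sigma^iX$. In particular, $X\otimes_R F$ is homologically finite when $X$ is.
\end{para}

Over a local ring, projective dimension is read off from a minimal resolution.

\begin{para} \label{para:pd}
Let $(R,\m,k)$ be local. A complex $F$ is \emph{minimal} if
$\partial(F)\subseteq\m F$. Each homologically finite complex $X$ has a
minimal resolution by free modules of finite rank, and
\[ \pd_R(X)=\sup(k\lotimes_R X). \]
Thus the long exact sequence in homology shows that an exact sequence
$0\to X\to Y\to Z\to0$ of homologically finite complexes yields
\begin{equation} \label{eq:ext}
\pd_R(Y)\leq\max\{\pd_R(X),\pd_R(Z)\}.
\end{equation}
If $F$ is finite free and $\HH(F)\neq0$, then
$k\lotimes_R(X\otimes_R F)\simeq(k\lotimes_R X)\otimes_k(k\otimes_R F)$, and
the K\"unneth formula over $k$ gives
\begin{equation} \label{eq:kunneth}
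\pd_R(X\otimes_R F)=\pd_R(X)+\pd_R(F).
\end{equation}
\end{para}

Duality turns a statement about tensor products into one about homomorphisms.

\begin{para} \label{para:dual}
Let $R$ be local, and let $F$ be the minimal free resolution of a
homologically finite complex $P$ with $\pd_R(P)$ finite. The highest nonzero
module of $F$ lies in degree $\pd_R(P)$. By Nakayama's lemma, the lowest lies
in degree $\inf(P)$. Hence $F^*$ is a minimal finite free complex with
$\pd_R(F^*)=-\inf(P)$ and $\inf(F^*)=-\pd_R(P)$. For every complex $X$ one has
\[ X\lotimes_R P\simeq X\otimes_R F\qquad\text{and}\qquad
\rhom_R(P,X)\simeq X\otimes_R F^*. \]
\end{para}

\section{Stability of Complete Intersection Dimension} \label{sec:cidim}

In this section we prove the main theorem, using only the definition and the
facts in Section~\ref{sec:back}.

\begin{defn} \label{def:cidim}
A \emph{quasi-deformation} of a local ring $R$ consists of a flat local
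homomorphism $R\to R'$ and a surjection of local rings $Q\to R'$ whose kernel
is generated by a $Q$-regular sequence. For a homologically finite
$R$-complex $X$, write $X'=X\otimes_R R'$ and set
\[ \cidim_R(X)=\inf\{\pd_Q(X')-\pd_Q(R')\}, \]
the infimum being taken over all quasi-deformations of $R$. Over an arbitrary
ring, $\cidim_R(X)$ is the supremum of $\cidim_{R_\m}(X_\m)$ over the maximal
ideals $\m$.
\end{defn}

The following known construction~\cite{bjm,eps} is our substitute for a lifting.

\begin{lem} \label{lem:lift}
Let $(A,\m,k)$ be a local ring, $f\in\m$ a nonzerodivisor, and $S=A/(f)$. For
each nonzero minimal finite free $S$-complex $F$, there exist a finite free
$A$-complex $G$ with $\pd_A(G)=\pd_S(F)+1$ and an exact sequence
\[ 0\to\Sigma F\to S\otimes_A G\to F\to0. \]
\end{lem}

\begin{proof}
Lift each $F_n$ to a free $A$-module $L_n$ of the same rank, and lift
$\partial^F$ to maps $d\colon L_n\to L_{n-1}$. Then $d^2=ft$ for some maps
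$t\colon L_n\to L_{n-2}$. Since $fdt=d^3=ftd$ and $f$ is a nonzerodivisor, one
has $dt=td$. These two identities say that
\[ G_n=L_n\oplus L_{n-1},\qquad
\partial^G=\begin{pmatrix} d&f\\ -t&-d\end{pmatrix} \]
defines a complex. Modulo $f$ the matrix is triangular, so the second summands
form a subcomplex $\Sigma F$ with quotient $F$.

Set $p=\pd_S(F)$. The highest nonzero module of $G$ is $G_{p+1}=L_p$. On it
the differential is $b\mapsto(fb,-db)$, which vanishes modulo $\m$ because $F$
is minimal. Therefore $\sup(k\otimes_A G)=p+1$.
\end{proof}

The next formula is a special case of the one from~\cite{isw} that is quoted
in~\cite{sw}. It is the only case that CI-dimension requires.

\begin{prop} \label{prop:pd}
Let $Q$ be a local ring and $S=Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is
a $Q$-regular sequence. If $X,P$ are homologically finite $S$-complexes and
$\pd_S(P)$ is finite, then
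\[ \pd_Q(X\lotimes_S P)=\pd_Q(X)+\pd_S(P). \]
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $P$, and set $p=\pd_S(P)$. The
filtration of~\ref{para:filter} and~\eqref{eq:ext} give
$\pd_Q(X\otimes_S F)\leq\pd_Q(X)+p$.

For the opposite inequality, argue by induction on $c$. The case $c=0$
is~\eqref{eq:kunneth}. When $c>0$, apply Lemma~\ref{lem:lift} with
$A=Q/(f_1,\ldots,f_{c-1})$ and $f=f_c$. The exact sequence it provides splits
in each degree, so applying $X\otimes_S-$ gives an exact sequence
\[ 0\to\Sigma(X\otimes_S F)\to X\otimes_A G\to X\otimes_S F\to0. \]
The induction hypothesis for the $A$-complexes $X$ and $G$, followed
by~\eqref{eq:ext}, yields
\[ \pd_Q(X)+p+1\leq\pd_Q(X\otimes_A G)\leq\pd_Q(X\otimes_S F)+1. \qedhere \]
\end{proof}

The stability theorem~\cite[(3.11)]{sw} now follows by taking an infimum.

\begin{thm} \label{thm:cidim}
Let $X,P$ be homologically finite complexes over a local ring $R$, with
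$\pd_R(P)$ finite. Then $\cidim_R(P)=\pd_R(P)$, and
\begin{align*}
\cidim_R(X\lotimes_R P)&=\cidim_R(X)+\cidim_R(P),\\
\cidim_R(\rhom_R(P,X))&=\cidim_R(X)-\inf(P).
\end{align*}
Consequently, if one of $X$, $X\lotimes_R P$, and $\rhom_R(P,X)$ has finite
CI-dimension, then all three do.
\end{thm}

\begin{proof}
Let $F$ be the minimal free resolution of $P$. For any quasi-deformation
$R\to R'\leftarrow Q$, the complex $F'$ is minimal with the same ranks as $F$,
and $(X\otimes_R F)'\cong X'\otimes_{R'}F'$. Proposition~\ref{prop:pd} gives
\[ \pd_Q((X\otimes_R F)')=\pd_Q(X')+\pd_R(P). \]
Subtract $\pd_Q(R')$ and take the infimum to get
\begin{equation} \label{eq:main}
\cidim_R(X\lotimes_R P)=\cidim_R(X)+\pd_R(P).
\end{equation}
By definition $\cidim_R(R)=0$, so the case $X=R$ reads
$\cidim_R(P)=\pd_R(P)$. This proves the first formula. By~\ref{para:dual}, the
second is~\eqref{eq:main} with $F^*$ in place of $P$.
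\end{proof}

\section{Stability of Lower Complete Intersection Dimension} \label{sec:pcidim}

The lower complete intersection dimension is defined without deformations, so
it calls for a different argument. Here Krull's intersection theorem takes the
place of the amplitude inequality.

\begin{defn} \label{def:pcidim}
A finitely generated $R$-module $M$ is \emph{totally reflexive} if it is
reflexive and $\mathrm{Ext}^i_R(M,R)=0=\mathrm{Ext}^i_R(M^*,R)$ for $i>0$. A
homologically finite complex $X$ over a local ring $(R,\m,k)$ has \emph{finite
complexity} if its Betti numbers $\beta_j(X)=\rank_k\HH_j(k\lotimes_R X)$ are
bounded by a polynomial in $j$. The class $\mathrm{CI}_*(R)$ consists of the
finitely generated modules whose localizations at maximal ideals are totally
reflexive and of finite complexity.

For a homologically finite complex $X$, the number $\gdim_R(X)$ is the infimum
of the integers $n$ such that $X$ is quasiisomorphic to a bounded complex of
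totally reflexive modules that is zero in degrees above $n$. Using modules in
$\mathrm{CI}_*(R)$ instead, one obtains $\pcidim_R(X)$.
\end{defn}

We quote two standard descriptions of G-dimension~\cite[(2.3.7,8)]{christensen}.

\begin{para} \label{para:gdim}
Let $T$ be a degreewise finite free resolution of a homologically finite
complex $X$ over a local ring $R$.
\begin{enumerate}
\item[(a)] If $\gdim_R(X)\leq n$, then $\sup(X)\leq n$ and the cokernel of
$\partial^T_{n+1}$ is totally reflexive.
\item[(b)] One has $\gdim_R(X)<\infty$ if and only if $\inf(T^*)>-\infty$ and
the biduality morphism of $X$ is a quasiisomorphism. This morphism is
represented by $\alpha^*\colon T^{**}\to U^*$, for any degreewise finite free
resolution $\alpha\colon U\to T^*$. When these conditions hold,
$\gdim_R(X)=-\inf(T^*)$.
\end{enumerate}
\end{para}

The next formula can be extracted from~\cite{fi}. We give a direct proof,
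which borrows the device of taking tensor powers of a morphism from Hopkins
and Neeman~\cite{hopkins,neeman}.

\begin{lem} \label{lem:inf}
Let $(R,\m)$ be a local ring, $V$ a possibly unbounded complex of finitely
generated $R$-modules, and $F$ a nonzero minimal finite free complex. Then
\[ \inf(V\otimes_R F)=\inf(V)+\inf(F). \]
In particular, $V\otimes_R F$ is exact if and only if $V$ is exact.
\end{lem}

\begin{proof}
Assume, after a shift, that $\inf(F)=0$. The filtration of~\ref{para:filter}
shows that tensoring with a finite free complex concentrated in nonnegative
degrees does not lower the infimum. So it suffices to prove that $\HH_a(V)=0$
for each integer $a<\inf(V\otimes_R F)$.

Set $E=\Sigma^{-1}(F_{\geq1})$. Then $F$ is the mapping cone of the morphism
$E\to F_0$ given by $\partial^F_1$. Composing with a projection $F_0\to R$
gives a morphism $u\colon E\to R$ with image in $\m$. By the long exact
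sequence of the cone, $\HH_a(W\otimes u)$ is surjective for every complex $W$
with $\HH_a(W\otimes F)=0$. This applies to $W=V\otimes E^{\otimes n}$ for all
$n\geq0$, because $W\otimes F\cong(V\otimes F)\otimes E^{\otimes n}$ and $E$
lies in nonnegative degrees. Hence each composite
$V\otimes E^{\otimes n}\to V$ is surjective on $\HH_a$. Its image lies in
$\m^nV$, so
\[ \HH_a(V)\subseteq\bigcap_{n}\m^n\bigl(V_a/\partial(V_{a+1})\bigr)=0 \]
by Krull's intersection theorem.
\end{proof}

This gives the stability of G-dimension, known from~\cite{yassemi,isw}.

\begin{prop} \label{prop:gdim}
Let $R$ be a local ring, $X$ a homologically finite complex, and $F$ a nonzero
minimal finite free complex. Then
\[ \gdim_R(X\otimes_R F)=\gdim_R(X)+\pd_R(F). \]
\end{prop}

\begin{proof}
Let $T$ be a degreewise finite free resolution of $X$. Then $T\otimes F$ is
one of $X\otimes F$, and $(T\otimes F)^*\cong T^*\otimes F^*$.
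Lemma~\ref{lem:inf} gives
\[ \inf((T\otimes F)^*)=\inf(T^*)-\pd_R(F). \]
If $\inf(T^*)=-\infty$, then both G-dimensions are $\infty$
by~\ref{para:gdim}(b). Otherwise, take $\alpha\colon U\to T^*$ as
in~\ref{para:gdim}(b). Then $\alpha\otimes F^*$ is a degreewise finite free
resolution of $(T\otimes F)^*$, and its dual is $\alpha^*\otimes F$. By
Lemma~\ref{lem:inf}, applied to the mapping cone of $\alpha^*$, this dual is a
quasiisomorphism exactly when $\alpha^*$ is. The formula now follows
from~\ref{para:gdim}(b) and the displayed equality.
\end{proof}

The link with $\mathrm{CI}_*$-dimension is a form of~\cite[(5.13)]{sw}. We
include the argument, which is essentially the one given there.

\begin{lem} \label{lem:criterion}
Let $X$ be a homologically finite complex over a ring $R$, and let $n$ be an
integer. Then $\pcidim_R(X)\leq n$ if and only if, for each maximal ideal
$\m$, the $R_\m$-complex $X_\m$ has finite complexity and G-dimension at most
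$n$.
\end{lem}

\begin{proof}
Suppose that $X\simeq B$, where $B$ is a bounded complex of modules in
$\mathrm{CI}_*(R)$ that is zero above degree $n$. Then
$\gdim_{R_\m}(X_\m)\leq n$. Filtering $B$ by hard truncations gives
$\beta_j(X_\m)\leq\sum_i\beta_{j-i}((B_i)_\m)$, so $X_\m$ has finite
complexity.

Conversely, let $T$ be a degreewise finite free resolution of $X$, and let $C$
be the cokernel of $\partial^T_{n+1}$. By~\ref{para:gdim}(a), one has
$\sup(X)\leq n$ and each $C_\m$ is totally reflexive. Since
$\Sigma^{-n}(T_{\geq n})$ resolves $C$, one has
$\beta_j(C_\m)=\beta_{j+n}(X_\m)$ for $j\geq1$. Thus $C\in\mathrm{CI}_*(R)$,
and $X$ is quasiisomorphic to $0\to C\to T_{n-1}\to T_{n-2}\to\cdots$.
\end{proof}

We close the section with the companion theorem~\cite[(5.16)]{sw}.

\begin{thm} \label{thm:pcidim}
Theorem~\ref{thm:cidim} holds with $\pcidim$ in place of $\cidim$.
\end{thm}

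\begin{proof}
Let $F$ be the minimal free resolution of $P$. The K\"unneth formula gives
$\beta_j(X\otimes_R F)=\sum_i\rank(F_i)\beta_{j-i}(X)$, so $X\otimes_R F$ has
finite complexity exactly when $X$ does. Proposition~\ref{prop:gdim} and
Lemma~\ref{lem:criterion} therefore yield
\[ \pcidim_R(X\lotimes_R P)=\pcidim_R(X)+\pd_R(P). \]
Since $\pcidim_R(R)=0$, the case $X=R$ gives $\pcidim_R(P)=\pd_R(P)$, and
hence the first formula. Replacing $P$ by $F^*$ gives the second.
\end{proof}

\section{Global Formulas} \label{sec:global}

In this section $\mathrm{D}$ denotes either $\cidim$ or $\pcidim$. In both
cases $\mathrm{D}_R(X)$ is the supremum of $\mathrm{D}_{R_\m}(X_\m)$ over the
maximal ideals $\m$, by Definition~\ref{def:cidim} and
Lemma~\ref{lem:criterion}, respectively. A supremum of sums need not be the
sum of the suprema, and the stability theorems do not extend verbatim to rings
that are not local.

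\begin{ex} \label{ex:fail}
Take $R=\mathbb{Z}$, $X=\mathbb{Z}/2$, and $P=\mathbb{Z}/3$. Then
$X\lotimes_R P$ and $\rhom_R(P,X)$ are exact, so both have dimension
$-\infty$. The formulas of Theorems~\ref{thm:cidim} and~\ref{thm:pcidim} would
give $2$ and $1$.

The assertion about finiteness fails too. Let $k$ be a field and
$A=k[x,y]/(x,y)^2$, and set $R=A\times k$, $X=k\times k$, and $P=0\times k$.
The module $P$ is projective, and $X\lotimes_R P\simeq P\simeq\rhom_R(P,X)$ has
dimension $0$. On the other hand, the $A$-module $k$ has Betti numbers $2^j$,
so $\pcidim_R(X)=\infty$ by Lemma~\ref{lem:criterion}. Also
$\cidim_R(X)=\infty$, since a local ring whose residue field has finite
CI-dimension is a complete intersection~\cite[(1.3)]{agp}.
\end{ex}

Our last result is the form of the two theorems that is valid for every ring.

\begin{cor} \label{cor:global}
Let $X,P$ be homologically finite complexes over a ring $R$, with $\pd_R(P)$
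finite. Let $\Omega$ be the set of maximal ideals $\m$ with
$\HH(P_\m)\neq0$. Then
\begin{align*}
\mathrm{D}_R(X\lotimes_R P)
 &=\sup\{\mathrm{D}_{R_\m}(X_\m)+\mathrm{D}_{R_\m}(P_\m)\mid\m\in\Omega\},\\
\mathrm{D}_R(\rhom_R(P,X))
 &=\sup\{\mathrm{D}_{R_\m}(X_\m)-\inf(P_\m)\mid\m\in\Omega\}.
\end{align*}
If the support of $\HH(X)$ is contained in that of $\HH(P)$, then these two
dimensions and $\mathrm{D}_R(X)$ are simultaneously finite.
\end{cor}

\begin{proof}
Since $P$ has a bounded resolution by finitely generated projective modules,
both constructions commute with localization. At a maximal ideal outside
$\Omega$ they give exact complexes. At a maximal ideal in $\Omega$, apply
Theorem~\ref{thm:cidim} or~\ref{thm:pcidim}. This proves the formulas.

For $\m\in\Omega$, the integers $\inf(P_\m)$ and
$\mathrm{D}_{R_\m}(P_\m)=\pd_{R_\m}(P_\m)$ lie between $\inf(P)$ and
$\pd_R(P)$. Under the hypothesis on supports, $\mathrm{D}_R(X)$ is the
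supremum of $\mathrm{D}_{R_\m}(X_\m)$ over $\m\in\Omega$, and the last
assertion follows.
\end{proof}

\end{document}
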